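\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Inhomogeneous coagulation without structure condition]{Spatially inhomogeneous coagulation equations without structure condition on the kinetic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global mild solutions to the continuous coagulation-fragmentation equation with diffusion are constructed for all integrable initial data with finite mass. Neither the monotonicity condition nor the detailed balance condition of the existing $L^1$-theory is assumed, and the coagulation kernel may be arbitrarily singular for small sizes. The same is done for the kinetic equation for coalescing particles. The proof sorts the clusters by their number of constituents and bounds the tails of the collision rate by the dissipation of truncated moments. A related argument provides global solutions with large data to the spatially inhomogeneous Boltzmann equation for inelastic hard spheres, as soon as slow collisions are sticky with a positive probability.
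\end{abstract}

\maketitle

\section{Introduction}

This note deals with the existence of global solutions to coagulation equations in which the clusters move in space. In the first model we consider, a cluster is described by its mass $y\in Y:=(0,\infty)$ and diffuses with coefficient $d(y)$ in a smooth bounded domain $X\subset\R^N$, $N\ge1$. Two clusters with masses $y$ and $z$ merge at rate $K(y,z)$. A cluster with mass $z$ breaks up at rate $a(z)$ and thereby releases fragments with mass $y$ at rate $b(y,z)$. The density $f=f(t,x,y)\ge0$ of clusters solves
\begin{subequations}\label{cfd}
\begin{align}
\partial_t f-d(y)\Delta_x f&=Q(f)+F(f)\quad\text{in }(0,\infty)\times X\times Y\,,\\
f(0)&=f^{in}\quad\text{in } X\times Y\,,
\end{align}
\end{subequations}
with homogeneous Neumann boundary conditions, where
\begin{align}
Q(f)(y)&:=\frac12\int_Y K(y-z,z)f(y-z)f(z)\dd z-\int_Y K(y,z)f(y)f(z)\dd z\,,\label{Q}\\
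F(f)(y)&:=\int_y^\infty b(y,z)f(z)\dd z-a(y)f(y)\,.\nonumber
\end{align}
Functions defined on $Y$ are extended by zero, and all coefficients are measurable and non-negative. We assume that
\begin{equation}
K(y,z)=K(z,y)\,,\qquad K\text{ is bounded on compact subsets of }Y\times Y\,,\label{hK}
\end{equation}
and that, for all $R>1$,
\begin{subequations}\label{hdb}
\begin{align}
&d\text{ and }1/d\text{ are bounded on }(1/R,R)\,,\label{hd}\\
&b(y,z)=0\ \text{ for }y>z\,,\qquad \int_0^z y\,b(y,z)\dd y=z\,a(z)\,,\label{hb1}\\
&\lim_{\ell\to\infty}\ \sup_{0<z<R}\int_0^z\big(b(y,z)-\ell\big)_+\dd y=0\,.\label{hb2}
\end{align}
\end{subequations}
The customary growth condition for large sizes reads
\begin{equation}
\lim_{z\to\infty}\frac1z\int_{1/R}^R K(y,z)\dd y=\lim_{z\to\infty}\frac1z\int_0^R b(y,z)\dd y=0\,,\qquad R>1\,.\label{hg}
\end{equation}

When masses are integers, the discrete counterpart of~\eqref{hg} suffices for global existence in $L^1$, as shown by Lauren\c{c}ot and Mischler \cite{LMd}. Their proof is an induction on the size, starting from the monomers. There is no smallest size in~\eqref{cfd}, and the bounds on the number and the mass of the clusters do not prevent $f$, let alone the quadratic term $Q(f)$, from concentrating. The $L^1$-theory of~\eqref{cfd}, developed by the same authors in \cite{LMc}, therefore rests on a structure condition which provides an additional Lyapunov functional: either coagulation and fragmentation are in detailed balance, or $K(y,z)\le K(y,y+z)$. For pure coagulation, the latter is relaxed in \cite{MRR} to
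\begin{equation}
K(y,z)\le K(y,y+z)+K(z,y+z)\,.\label{mono}
\end{equation}
This still excludes a kernel as simple as $K(y,z)=e^{-y-z}$. The results which avoid such conditions are restricted in other ways. They are local in time, or concern one space dimension, a size-independent diffusion or small data \cite{Am,AW}, or require assumptions linking $K$, $d$, and the initial condition \cite{No}, or let fragmentation dominate coagulation \cite{Sh}. Whether the $L^1$-theory needs a structure condition at all has, to our knowledge, remained open since \cite{LMc}, even for bounded kernels and without fragmentation.

The same question arises when the clusters fly freely between collisions. A cluster is then described by its mass and momentum, $y=(m,p)\in Y:=(0,\infty)\times\R^N$, and moves in $X:=\R^N$ with velocity $v=p/m$, so that
\begin{equation}
\partial_tf+v\cdot\nabla_xf=Q(f)\quad\text{in }(0,\infty)\times X\times Y\,,\qquad f(0)=f^{in}\,,\label{kin}
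\end{equation}
with $Q$ still given by~\eqref{Q}. Global solutions to~\eqref{kin} are constructed by Escobedo, Lauren\c{c}ot, and Mischler \cite{ELM}, again under the condition~\eqref{mono}.

We prove here that no structure condition is needed in either model. To treat both at once, we write $m=m(y)$ for the mass of $y$, so that $m(y)=y$ in~\eqref{cfd}, and $\one_R$ for the indicator function of $\{y\in Y: m(y)\le R\}$. We denote by $\mathcal{L}$ the operator $d(y)\Delta_x$ or $-v\cdot\nabla_x$, and by $(S(t))_{t\ge0}$ the associated semigroup in $L^1(X\times Y)$.

\begin{definition}\label{def}
A mild solution is a non-negative function $f\in C([0,\infty),L^1(X\times Y))$ such that, for all $t>0$ and $R>0$,
\begin{itemize}
\item[(i)] $\int_{X\times Y}mf(t)\dd x\dd y\le\int_{X\times Y}mf^{in}\dd x\dd y$;
\item[(ii)] each gain term and each loss term in the right-hand side $J$ of the equation is integrable on $(0,t)\times X\times\{m\le R\}$;
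\item[(iii)] $\one_Rf(t)=S(t)\one_Rf^{in}+\int_0^tS(t-s)\one_RJ(s)\dd s$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm1}
Assume~\eqref{hK}, \eqref{hdb}, and~\eqref{hg}. For every $f^{in}\ge0$ such that $(1+y)f^{in}\in L^1(X\times Y)$, the problem~\eqref{cfd} has a mild solution.
\end{theorem}

Theorem~\ref{thm1} puts the continuous model on the same footing as the discrete one. In addition, nothing is required of $K(y,z)$ or $d(y)$ as $y\to0$, and $f^{in}$ need not have a moment of negative order, however singular $K$ is.

\begin{theorem}\label{thm2}
Let $\Phi:\R^N\to[1,\infty)$ be convex and set $W(y):=m\Phi(p/m)$. Assume~\eqref{hK} and that, for each compact set $Y_0\subset Y$ and each $\delta>0$,
\begin{equation}
\lim_{\lambda\to\infty}\ \sup_{m(z)\ge\delta,\ |z|>\lambda}\ \frac1{W(z)}\int_{Y_0}K(y,z)\dd y=0\,.\label{hW}
\end{equation}
For every $f^{in}\ge0$ such that $(1+W)f^{in}\in L^1(X\times Y)$, the problem~\eqref{kin} has a mild solution.
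\end{theorem}

With $N=3$ and $\Phi(v)=1+|v|^2/2$, Theorem~\ref{thm2} applies to all data with finite number, mass, and energy, and to the hard-sphere kernel $(m^{1/3}+m_*^{1/3})^2|v-v_*|$ multiplied by any bounded symmetric coalescence efficiency. Here $z=(m_*,p_*)$ and $v_*=p_*/m_*$. The efficiency $\one_{\{|v-v_*|\ge1\}}$ is one for which~\eqref{mono} fails.

The growth condition~\eqref{hg} can be lifted as well when large clusters of comparable sizes react with each other fast enough.

\begin{theorem}\label{thm3}
Consider~\eqref{cfd} with $a=b=0$ and assume~\eqref{hK} and~\eqref{hd}. Suppose that there are $\kappa\in(0,1/2)$ and a measurable function $r\ge0$ such that
\begin{subequations}\label{hr}
\begin{align}
&K(y,z)\ge r(y)r(z)\,,\qquad 1\le y\le z\le2y\,,\label{hr1}\\
&\lim_{z\to\infty}\frac{1}{z+z^\kappa r(z)}\int_{1/R}^RK(y,z)\dd y=0\,,\qquad R>1\,.\label{hr2}
\end{align}
\end{subequations}
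Then the conclusion of Theorem~\ref{thm1} holds.
\end{theorem}

This covers $K(y,z)=r(y)r(z)$ with $r$ locally bounded and of arbitrary growth, and $K(y,z)=y^\beta z^\gamma+y^\gamma z^\beta$ for all real exponents with $|\beta-\gamma|<1$. Some restriction is to be expected: for $y^\beta+z^\beta$ with $\beta>1$, which would require $\kappa>1/2$, existence already fails for the discrete and spatially homogeneous equation \cite{CdC,vD}.

Our last result allows the particles to bounce as well as to stick. Let $X=\R^3$ and $Y=\mathcal{I}\times\R^3$, where the set of masses $\mathcal{I}$ is either $\mathbb{N}\setminus\{0\}$ with the counting measure or $[1,\infty)$ with the Lebesgue measure. For $y=(m,p)$, $z=(m_*,p_*)$, and $\sigma\in\mathbb{S}^2$, we set
\[
u:=v-v_*\,,\quad\mu:=\frac{mm_*}{m+m_*}\,,\quad\mathcal{E}:=\frac{\mu|u|^2}{2}\,,\quad B:=\big(m^{1/3}+m_*^{1/3}\big)^2|u\cdot\sigma|\,.
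\]
Two grains collide at rate $B$. They stick with a probability $\alpha=\alpha(y,z,\sigma)\in[0,1]$, and otherwise bounce with a constant restitution coefficient $\eta\in(0,1)$ to the states
\[
y':=\big(m,\,p-(1+\eta)\mu(u\cdot\sigma)\sigma\big)\,,\qquad z':=\big(m_*,\,p_*+(1+\eta)\mu(u\cdot\sigma)\sigma\big)\,.
\]
The corresponding Boltzmann equation is
\begin{equation}
\partial_tf+v\cdot\nabla_xf=\mathcal{R}\big(Bf(y)f(z)\big)\,,\qquad f(0)=f^{in}\,,\label{gran}
\end{equation}
where the bounded linear operator $\mathcal{R}:L^1(Y\times Y\times\mathbb{S}^2)\to L^1(Y)$ is defined by
\begin{align*}
\int_Y\varphi\,\mathcal{R}\Gamma\dd y&=\frac12\int\Gamma\,D\varphi\dd y\dd z\dd\sigma\,,\qquad\varphi\in L^\infty(Y)\,,\\
D\varphi&:=\alpha\varphi(y+z)+(1-\alpha)\big(\varphi(y')+\varphi(z')\big)-\varphi(y)-\varphi(z)\,.
\end{align*}
Equations of this kind describe granular gases of adhesive grains \cite{SAST,BFP}, and a spatially homogeneous version is analysed in \cite{FM}.

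\begin{theorem}\label{thm4}
Assume that there is $\eps_0>0$ such that
\begin{equation}
\alpha\ge\eps_0\quad\text{whenever}\quad\mathcal{E}\le\eps_0\,.\label{stick}
\end{equation}
For every $f^{in}\ge0$ such that $\big(m(1+|v|^2+|x|^2)+|\log f^{in}|\big)f^{in}\in L^1(X\times Y)$, the problem~\eqref{gran} has a mild solution $f$ satisfying
\begin{equation}
(1+\mathcal{E})Bf(y)f(z)\in L^1\big((0,\infty)\times X\times Y\times Y\times\mathbb{S}^2\big)\,.\label{finite}
\end{equation}
\end{theorem}

For $\alpha\equiv0$ and grains of equal mass, \eqref{gran} is the Boltzmann equation for inelastic hard spheres. It has no $H$-theorem, the theory of DiPerna and Lions \cite{DL} does not apply, and existence for general large data is a well-known open problem \cite{Vi}; see \cite{Al} for data close to vacuum. Theorem~\ref{thm4} does not cover that case. It shows that an arbitrarily weak adhesion removes the obstruction, and that no renormalisation is then needed. We do not claim uniqueness or conservation of mass in any of the four theorems.

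The starting point of this work is Lauren\c{c}ot's study \cite{La24} of the Redner--ben-Avraham--Kahng cluster system. Growth and structure conditions are removed there by observing that the dissipation of a truncated moment bounds the tails of the reaction series \cite[Lemma~2.3]{La24}. The difficulty in~\eqref{cfd} and~\eqref{kin} is concentration rather than escape to infinity, but we turn the former into the latter by recording the number $k$ of primary particles in each cluster. Concentration is excluded for each fixed $k$ by induction, so that it can only come from $k\to\infty$, and a dissipation estimate in the spirit of \cite{La24} controls this tail. The expansion in $k$ is a relative of Wild's sum \cite{Wi}, and the induction is modelled on that of \cite{LMd}.

Section~\ref{sec2} carries out this programme and contains the proofs of Theorems~\ref{thm1} and~\ref{thm2}; its central estimate is Lemma~\ref{tail}. In Section~\ref{sec3}, we deduce Theorem~\ref{thm3} from a dissipation estimate for large sizes, of a type used for the homogeneous equation in \cite{La00,EMP}. Theorem~\ref{thm4} is proved in Section~\ref{sec4}, where the induction and the tail estimate bear on the impact energy. We borrow there from \cite{GPV} the bound of the entropy created by inelastic collisions in terms of their number, and from \cite{DL} the comparison of collision rates through the entropy dissipation.

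\section{Existence: diffusion and free transport}\label{sec2}

Theorems~\ref{thm1} and~\ref{thm2} are proved together. We set $W(y):=y$ in the diffusive case and $a=b=0$ in the kinetic case. In both cases $W$ is subadditive, $W\ge m$, and~\eqref{hW} holds. The operators $S(t)$ are positive, commute with multiplication by functions of $y$, preserve the integral with respect to $x$, and do not increase the $L^\infty$-norm. By~\eqref{hdb} and~\eqref{hg}, $a$ is bounded on bounded intervals and
\begin{equation}
\sup_{z>0}\frac1{1+z}\int_0^Rb(y,z)\dd y<\infty\,,\qquad R>0\,.\label{bR}
\end{equation}

We fix $T>0$ and set $\Sigma:=(0,T)\times X\times Y$. We write $\|g\|$ for the $L^1$-norm of $g$ with respect to all its variables, time ranging in $(0,T)$, and $\|g(t)\|$ when time is frozen. Constants $C$ may depend on $T$, but not on the approximation parameter $n$.

A sequence $(g^n)$ of non-negative functions is called \emph{equi-integrable} if it is relatively weakly compact in $L^1$. By the Dunford--Pettis theorem, this means that, for each $\eps>0$, there are $\ell>0$ and a compact set $Z$ such that $\|(g^n-\ell\one_Z)_+\|\le\eps$ for all $n$. Two facts are used repeatedly.
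\begin{itemize}
\item[(E1)] Positive bounded linear operators between $L^1$-spaces preserve equi-integrability.
\item[(E2)] A sequence is equi-integrable if, for each $\eps>0$, it is bounded from above by the sum of an equi-integrable sequence and a sequence with norms at most $\eps$.
\end{itemize}

For $n\ge1$, let $Y_n:=\{y\in Y: m(y)\ge1/n,\ |y|\le n\}$. Given $f^n\ge0$, we define
\begin{equation}
\chi^n:=\Big(1+\frac1n\int_Yf^n\dd y\Big)^{-1}\,,\qquad K^n:=\chi^n(t,x)K(y,z)\one_{Y_n}(y)\one_{Y_n}(z)\,,\label{chi}
\end{equation}
and, for functions $g$ and $h$ on $\Sigma$,
\[
\Gamma^n[g,h](y,z):=K^n g(y)h(z)\,,\qquad Q_n^+[g,h](y):=\frac12\int_Y\Gamma^n[g,h](y-z,z)\dd z\,.
\]
The collision rate, the production of fragments, and the loss frequency are
\[
\Gamma^n:=\Gamma^n[f^n,f^n]\,,\qquad P^n:=\int_0^nb(y,z)f^n(z)\dd z\,,\qquad\nu^n:=a\one_n+\int_YK^nf^n(z)\dd z\,.
\]
The approximating problem is
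\begin{equation}
\partial_tf^n-\mathcal{L}f^n=J^n:=Q_n^+[f^n,f^n]+P^n-\nu^nf^n\,,\qquad f^n(0)=f^{in}\,.\label{app}
\end{equation}

\begin{proposition}\label{prop1}
The problem~\eqref{app} has a unique non-negative solution $f^n\in C([0,\infty),L^1(X\times Y))$ in the sense of Duhamel's formula, and $\nu^n$ is bounded. If $\vartheta$ is a measurable function on $Y$ with $0\le\vartheta\le C(1+W)$, then
\begin{equation}\label{id}
\begin{split}
&\|\vartheta f^n(t)\|+\frac12\int_0^t\!\!\int\big[\vartheta(y)+\vartheta(z)-\vartheta(y+z)\big]\Gamma^n\dd x\dd y\dd z\dd s\\
&\hspace{3cm}=\|\vartheta f^{in}\|+\int_0^t\!\!\int\vartheta\,(P^n-a\one_nf^n)\dd x\dd y\dd s\,.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Thanks to the factor $\chi^n$, the frequency $\nu^n$ is bounded by a constant $c_n$ independent of $f^n$, and $f^n\mapsto J^n+c_nf^n$ is a globally Lipschitz continuous map from the positive cone of $L^1(X\times Y)$ into itself. Picard's iteration with the semigroup $e^{-c_nt}S(t)$ gives the solution. Since $W$ is bounded on the support of $J^n$, we may multiply Duhamel's formula by $\vartheta$ and integrate it, which yields~\eqref{id}.
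\end{proof}

\subsection{Compactness}

We call \emph{primary} a particle which is present initially or is produced by fragmentation. The number of primary particles with mass at most $R$ is
\[
I_R^n:=\|\one_Rf^{in}\|+\|\one_RP^n\|\,.
\]
In the product $\one_R\Gamma^n$, the indicator function acts on the variable $y$.

\begin{corollary}\label{cor}
For $t\in[0,T]$ and $R>0$,
\begin{subequations}
\begin{align}
&\|mf^n(t)\|=\|mf^{in}\|\,,\qquad\|Wf^n(t)\|\le\|Wf^{in}\|\,,\label{b1}\\
&\|\one_R\Gamma^n\|\le2I_R^n\,,\label{b2}\\
&\|f^n(t)\|\le C\,,\qquad I_R^n+\|\one_RJ^n\|\le C(R)\,.\label{b3}
\end{align}
\end{subequations}
\end{corollary}

\begin{proof}
The choices $\vartheta=m$ and $\vartheta=W$ in~\eqref{id} give~\eqref{b1}, the last term vanishing by~\eqref{hb1}. For $\vartheta=\one_R$, we have $\vartheta(y+z)\le\vartheta(z)$, so that
\[
\|\one_Rf^n(t)\|+\frac12\int_0^t\|\one_R\Gamma^n(s)\|\dd s\le\|\one_Rf^{in}\|+\int_0^t\|\one_RP^n(s)\|\dd s\,.
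\]
This proves~\eqref{b2}. By~\eqref{bR} and~\eqref{b1},
\[
\|\one_RP^n(s)\|\le C(R)\big(1+\|f^n(s)\|\big)\,,\qquad\|f^n(s)\|\le\|\one_1f^n(s)\|+\|mf^{in}\|\,.
\]
Gronwall's lemma with $R=1$ then bounds $\|f^n(t)\|$, and hence $I_R^n$. The bound on $\one_RJ^n$ follows, because the two coagulation terms in $\one_RJ^n$ have norms at most $\|\one_R\Gamma^n\|$.
\end{proof}

We next show that the production of primary particles does not concentrate. As a consequence, \eqref{b2} becomes a tail estimate for small sizes.

\begin{lemma}\label{src}
In the diffusive case, $\big(\int_{Y_0}\varphi f^n\dd y\big)_n$ is relatively compact in $L^1((0,T)\times X)$ for each compact set $Y_0\subset Y$ and each $\varphi\in L^\infty(Y_0)$. In both cases, $(\one_RP^n)_n$ is equi-integrable for each $R>0$, and
\begin{equation}
\lim_{\delta\to0}\ \sup_n\|\one_\delta\Gamma^n\|=0\,.\label{small}
\end{equation}
\end{lemma}

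\begin{proof}
In the kinetic case, $P^n=0$ and~\eqref{small} follows from~\eqref{b2}. Consider the diffusive case and let $0<d_-\le d\le d_+$ on $Y_0$. The map which sends $(w^{in},G)\in L^1(X)\times L^1((0,d_+T)\times X)$ to the mild solution $w\in L^1((0,d_+T)\times X)$ of the Neumann problem $\partial_tw-\Delta w=G$, $w(0)=w^{in}$, is compact \cite{BHV}. The change of time $t\mapsto\theta t$ turns the diffusion coefficient $\theta$ into $1$ and preserves the $L^1$-norm of the source. Moreover, $(\theta,w)\mapsto w(\theta\,\cdot)$ is continuous from $[d_-,d_+]\times L^1((0,d_+T)\times X)$ to $L^1((0,T)\times X)$. Hence all solutions with a diffusion coefficient in $[d_-,d_+]$ and with $\|w^{in}\|+\|G\|\le1$ lie in one compact subset $\mathcal{C}$ of $L^1((0,T)\times X)$. By Mazur's theorem, we may take $\mathcal{C}$ convex and symmetric. For almost every $y\in Y_0$,
\[
f^n(\cdot,y)\in\big(\|f^{in}(\cdot,y)\|+\|J^n(\cdot,y)\|\big)\,\mathcal{C}\,.
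\]
By~\eqref{b3}, the integrals $\int_{Y_0}\varphi f^n\dd y$ thus belong to a fixed multiple of $\mathcal{C}$, which is the first assertion.

Now let $0<\delta<R<\lambda$ and $\ell>0$. Since $b(y,z)=0$ for $z<y$,
\[
\one_RP^n\le\ell\one_R\int_\delta^\lambda f^n\dd z+\ell\one_\delta\int_0^\lambda f^n\dd z+\int_0^\lambda(b-\ell)_+f^n\dd z+\one_R\int_\lambda^\infty bf^n\dd z\,.
\]
The first term is equi-integrable by the first assertion. The norms of the other three are made uniformly small by choosing $\lambda$ with the help of~\eqref{hg} and~\eqref{b1}, then $\ell$ with the help of~\eqref{hb2} and~\eqref{b3}, and finally $\delta$. By~(E2), $(\one_RP^n)_n$ is equi-integrable. In particular $\sup_nI_\delta^n\to0$ as $\delta\to0$, and~\eqref{b2} gives~\eqref{small}.
\end{proof}

We shall split $f^n$ into solutions to the linear problem
\begin{equation}
\partial_tg-\mathcal{L}g+\nu^ng=G\,,\qquad g(0)=g^{in}\,.\label{lin}
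\end{equation}
As $\nu^n$ is bounded, it has a unique mild solution for integrable data. If these are non-negative, then
\begin{subequations}
\begin{align}
&0\le g(t)\le S(t)g^{in}+\int_0^tS(t-s)G(s)\dd s\,,\label{lin1}\\
&\|g(t)\|+\int_0^t\|(\nu^ng)(s)\|\dd s=\|g^{in}\|+\int_0^t\|G(s)\|\dd s\,.\label{lin2}
\end{align}
\end{subequations}

\begin{lemma}\label{abs}
Let $g^n$ solve~\eqref{lin} with a fixed initial condition $0\le g^{in}\in L^1(X\times Y)$ and with equi-integrable sources $G^n$. For each $\eps>0$, there are $\ell>0$, a bounded set $X_0\subset X$, a compact set $Y_0\subset Y$, and functions $w^n\ge0$ such that, for all $n$,
\[
g^n\le\ell\one_{X_0\times Y_0}+w^n\,,\qquad\|w^n\|\le T\eps\,,\qquad\|\Gamma^n[w^n,f^n]\|\le\eps\,.
\]
\end{lemma}

\begin{proof}
Choose $\ell_1>0$ and compact sets $X_1\subset X$ and $Y_0\subset Y$ such that
\[
\|(g^{in}-\ell_1\one_{X_1\times Y_0})_+\|+\|(G^n-\ell_1\one_{X_1\times Y_0})_+\|\le\eps\,,
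\]
and let $w^n$ solve~\eqref{lin} with these two positive parts as data. By~\eqref{lin2}, $\|w^n(t)\|\le\eps$ and $\|\Gamma^n[w^n,f^n]\|\le\|\nu^nw^n\|\le\eps$. The data of $g^n-w^n$ lie between $0$ and $\ell_1\one_{X_1\times Y_0}$, and~\eqref{lin1} gives $g^n-w^n\le(1+T)\ell_1\one_{X_0\times Y_0}$. Here $X_0=X$ in the diffusive case, while, in the kinetic case, $X_0$ is the set of points at a distance at most $T\max_{Y_0}|v|$ from $X_1$.
\end{proof}

We now fix $R>0$ and sort the clusters with mass at most $R$ by the number $k$ of primary particles they are made of. Let $g_1^n$ solve~\eqref{lin} with the initial condition $\one_Rf^{in}$ and the source $G_1^n:=\one_RP^n$. For $k\ge2$, let $g_k^n$ solve~\eqref{lin} with zero initial condition and the source
\[
G_k^n:=\one_R\sum_{i+j=k}Q_n^+[g_i^n,g_j^n]\,.
\]
For $M\ge1$, we set
\[
s_M^n:=\sum_{k=1}^{M-1}g_k^n\,,\qquad h_M^n:=\one_Rf^n-s_M^n\,.
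\]
The next estimate says that few collisions take place between two clusters which both have many constituents. It involves no upper bound on $K$.

\begin{lemma}\label{tail}
For $M\ge2$ and $t\in[0,T]$, we have $h_M^n\ge0$ and
\begin{equation}
\|h_M^n(t)\|\le\frac{I_R^n}{M}\,,\qquad\big\|\Gamma^n[h_M^n,f^n-s_M^n]\big\|\le\frac{2I_R^n}{M}\,.\label{eqtail}
\end{equation}
\end{lemma}

\begin{proof}
Since masses add up in a collision, $\one_Rf^n$ solves~\eqref{lin} with the source $\one_R\big(P^n+Q_n^+[\one_Rf^n,\one_Rf^n]\big)$. Therefore, for $M\ge2$, $h_M^n$ solves~\eqref{lin} with zero initial condition and the source
\begin{equation}
\one_R\Big(Q_n^+[\one_Rf^n,\one_Rf^n]-\sum_{i+j<M}Q_n^+[g_i^n,g_j^n]\Big)\,.\label{hsrc}
\end{equation}
The sum in~\eqref{hsrc} is at most $Q_n^+[s_{M-1}^n,s_{M-1}^n]$, so this source is non-negative when $h_{M-1}^n\ge0$. As $h_1^n=\one_Rf^n\ge0$, we get $h_M^n\ge0$ by induction.

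Put $q_k:=g_k^n$ for $k<M$ and $q_M:=h_M^n$, so that $q_1+\dots+q_M=\one_Rf^n$. For $2\le k\le M$, the source of $q_k$ is the sum of $\one_RQ_n^+[q_i,q_j]$ over the pairs $(i,j)\in\{1,\dots,M\}^2$ with $\min\{i+j,M\}=k$. Let
\[
c_{i,j}=c_{j,i}:=\int_0^t\|\Gamma^n[q_i,q_j](s)\|\dd s\,,\qquad c_i':=\int_0^t\|\Gamma^n[q_i,(1-\one_R)f^n](s)\|\dd s\,.
\]
Over $(0,t)\times X\times Y$, the integral of $Q_n^+[q_i,q_j]$ is $c_{i,j}/2$ and that of $\nu^nq_i$ is at least $c_i'+\sum_jc_{i,j}$. We multiply the identity~\eqref{lin2} for $q_k$ by $k$ and sum over $k$ to find
\[
\sum_{k=1}^Mk\|q_k(t)\|+\frac12\sum_{i,j=1}^M(i+j-M)_+\,c_{i,j}+\sum_{k=1}^Mkc_k'\le I_R^n\,.
\]
All terms are non-negative. Keeping only those with $k=M$ and $i=j=M$, and noting that $f^n-s_M^n=q_M+(1-\one_R)f^n$, we obtain~\eqref{eqtail}.
\end{proof}

\begin{lemma}\label{ind}
For each $k\ge1$, the sequence $(G_k^n)_n$ is equi-integrable.
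\end{lemma}

\begin{proof}
The case $k=1$ is contained in Lemma~\ref{src}. Let $k\ge2$, assume the claim for all smaller indices, and let $i+j=k$. We apply Lemma~\ref{abs} to $g_i^n$ and $g_j^n$, with common $\ell$, $X_0$, and $Y_0$. As $g_i^n$ and $g_j^n$ do not exceed $f^n$ by Lemma~\ref{tail},
\[
\Gamma^n[g_i^n,g_j^n]\le\ell^2K\one_{X_0\times Y_0\times Y_0}+\Gamma^n[w_i^n,f^n]+\Gamma^n[f^n,w_j^n]\,.
\]
The first term is a fixed integrable function by~\eqref{hK}, and the other two have norms at most $\eps$. We conclude with~(E2) and~(E1).
\end{proof}

These lemmas together give the weak compactness of the whole collision rate.

\begin{proposition}\label{main}
The sequence $(f^n)_n$ is equi-integrable on $\Sigma$ and, for each $R>0$, the sequence $(\one_R\Gamma^n)_n$ is equi-integrable on $\Sigma\times Y$.
\end{proposition}

\begin{proof}
Fix $R>0$, $M\ge2$, and $\eps>0$. By Lemma~\ref{ind}, we may apply Lemma~\ref{abs} to $s_M^n$ and write $s_M^n\le\ell\one_{X_0\times Y_0}+w^n$. In particular, $(s_M^n)_n$ is equi-integrable. By~\eqref{b1}, \eqref{b3}, and~\eqref{eqtail},
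\[
\|f^n-s_M^n\|\le\frac{TC(R)}M+\frac{T\|mf^{in}\|}R\,,
\]
and the first claim follows from~(E2) on choosing first $R$ and then $M$.

Next, for $0<\delta<\lambda$, let $Y':=\{z:m(z)\ge\delta,\ |z|\le\lambda\}$ and $Y'':=\{z:m(z)\ge\delta,\ |z|>\lambda\}$. Then
\begin{align*}
\Gamma^n[s_M^n,f^n]&\le\Gamma^n[w^n,f^n]+\Gamma^n[f^n,\one_\delta f^n]\\
&\quad+\ell\,\Gamma^n[\one_{X_0\times Y_0},\one_{Y''}f^n]+\ell\,\Gamma^n[\one_{X_0\times Y_0},\one_{Y'}f^n]\,.
\end{align*}
The norm of the first term is at most $\eps$. So is that of the second one for $\delta$ small, by symmetry and~\eqref{small}. The norm of the third term does not exceed
\begin{equation}
\ell\,\|\chi^n\one_{Y_n}Wf^n\|\ \sup_{z\in Y''}\frac1{W(z)}\int_{Y_0}K(y,z)\dd y\,,\label{large}
\end{equation}
which is at most $\eps$ for $\lambda$ large, by~\eqref{hW} and~\eqref{b1}. The last term is equi-integrable, because $(f^n)_n$ is and $K$ is bounded on $Y_0\times Y'$. By~(E2), $(\Gamma^n[s_M^n,f^n])_n$ is equi-integrable, and so is $(\Gamma^n[f^n,s_M^n])_n$ by symmetry. Finally,
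\[
\one_R\Gamma^n=\Gamma^n[s_M^n+h_M^n,f^n]\le\Gamma^n[s_M^n,f^n]+\Gamma^n[f^n,s_M^n]+\Gamma^n[h_M^n,f^n-s_M^n]\,.
\]
The norm of the last term is at most $2C(R)/M$ by Lemma~\ref{tail}. Since $M$ is arbitrary, (E2) completes the proof.
\end{proof}

\subsection{Convergence}

The limit of the collision rate is identified with the following lemma.

\begin{lemma}\label{prod}
Let $(f^n)_n$ be equi-integrable on $\Sigma$ with weak limit $f$, let $\chi^n$ be given by~\eqref{chi}, and let $Y_0\subset Y$ be compact. Assume that $\big(\int_{Y_0}\varphi f^n\dd y\big)_n$ is relatively compact in $L^1((0,T)\times X)$ for each $\varphi\in L^\infty(Y_0)$. Then there are a subsequence and measurable sets $\omega_k$, $k\ge1$, covering almost all of $(0,T)\times X$, such that
\[
\chi^nf^n(y)f^n(z)\rightharpoonup f(y)f(z)\quad\text{in }L^1(\omega_k\times Y_0\times Y_0)\,,\qquad k\ge1\,.
\]
\end{lemma}

\begin{proof}
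The averages of $f^n$ converge strongly to those of $f$, and $\|1-\chi^n\|\le\|f^n\|/n$. Along a subsequence, $\rho^n:=\int_{Y_0}f^n\dd y$ converges and $\chi^n\to1$ almost everywhere. We take $\omega_k:=\{\sup_n\rho^n\le k\}$. With $w^n:=(f^n-\ell\one_Z)_+$,
\[
f^n(y)f^n(z)\le\ell^2\one_Z(t,x,y)\one_Z(t,x,z)+w^n(y)f^n(z)+f^n(y)w^n(z)\,,
\]
and the last two terms have norms at most $k\|w^n\|$ on $\omega_k\times Y_0\times Y_0$. The products are thus equi-integrable on this set, and it suffices to test them against $\psi(t,x)\varphi_1(y)\varphi_2(z)$ with bounded factors. This gives
\[
\int_{\omega_k}\psi\chi^n\Big(\int_{Y_0}\varphi_1f^n\dd y\Big)\Big(\int_{Y_0}\varphi_2f^n\dd z\Big)\dd x\dd t\,.
\]
This integral has the required limit, since both averages are uniformly bounded on $\omega_k$ and converge in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
By Proposition~\ref{main} and a diagonal argument, there are non-negative functions $f$ and $\Gamma$ such that, along a subsequence and for all $T>0$ and $R>0$,
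\[
f^n\rightharpoonup f\ \text{ in }L^1(\Sigma)\,,\qquad\one_R\Gamma^n\rightharpoonup\one_R\Gamma\ \text{ in }L^1(\Sigma\times Y)\,.
\]
The two coagulation terms in $\one_RJ^n$ are images of $\one_R\Gamma^n$ under bounded linear operators. For $n>\lambda>R$, the fragmentation loss term and the part of $\one_RP^n$ coming from $z<\lambda$ are images of $f^n$ under bounded linear operators. The remaining part of $\one_RP^n$, and the corresponding integral of $f$, are uniformly small for large $\lambda$ by~\eqref{hg} and~\eqref{b1}. Hence each of the four terms in $\one_RJ^n$ converges weakly in $L^1(\Sigma)$, and
\begin{equation}
\one_RJ^n\rightharpoonup\one_R\Big(\frac12\int_Y\Gamma(y-z,z)\dd z-\int_Y\Gamma(y,z)\dd z+F(f)\Big)\,.\label{Jlim}
\end{equation}

We now check the hypothesis of Lemma~\ref{prod}. In the diffusive case it is given by Lemma~\ref{src}. In the kinetic case we use the averaging lemma \cite{GLPS,DL}: if $(\phi^n)_n$ and $(\partial_t\phi^n+v\cdot\nabla_x\phi^n)_n$ are relatively weakly compact in $L^1((0,T)\times\R^N\times\R^N)$, then $\big(\int\phi^n\dd v\big)_n$ is relatively compact in $L^1((0,T)\times\R^N)$. By~\eqref{Jlim}, it applies to
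\[
\phi^n(t,x,v):=\int_0^\infty(\one_{Y_0}\varphi f^n)(t,x,m,mv)\,m^N\dd m\,,
\]
for which $\int\phi^n\dd v=\int_{Y_0}\varphi f^n\dd y$.

For large $n$, we have $\Gamma^n=K\chi^nf^n(y)f^n(z)$ on $Y_0\times Y_0$, where $K$ is bounded. As $Y_0$ is arbitrary, Lemma~\ref{prod} shows that $\Gamma=Kf(y)f(z)$ almost everywhere. Thus Definition~\ref{def}~(ii) holds, and the limit in~\eqref{Jlim} is $\one_R(Q(f)+F(f))$. Duhamel's formula for~\eqref{app} now implies that $\one_Rf^n(t)$ converges weakly, for every $t$, to the right-hand side of Definition~\ref{def}~(iii). After modification on a null set, $f$ therefore satisfies~(iii), and~(i) follows from~\eqref{b1}. Lastly, $\one_Rf$ is continuous in time with values in $L^1(X\times Y)$ by~(iii), and so is $f$, because $\|(1-\one_R)f(t)\|\le\|mf^{in}\|/R$.
\end{proof}

\section{Existence: rapidly growing kernels}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm3}]
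The growth of $K$ enters Section~\ref{sec2} only through~\eqref{large}, and that bound is valid with any positive weight in place of $W$. We use the weight $z+z^\kappa r(z)\one_{[1,\infty)}(z)$. In view of~\eqref{hr2} and~\eqref{b1}, it is enough to prove that
\begin{equation}
\sup_n\int_0^T\!\!\int_X\chi^n\int_1^nz^\kappa r(z)f^n(z)\dd z\dd x\dd t<\infty\,.\label{goal}
\end{equation}
For $l\ge0$, let $A_l^n(t,x)$ be the integral of $rf^n$ over $[2^l,2^{l+1})\cap Y_n$. The function $\vartheta(y)=\min\{y,2^l\}$ is subadditive, and $\vartheta(y)+\vartheta(z)-\vartheta(y+z)=2^l$ for $y,z\ge2^l$. Hence~\eqref{id} and~\eqref{hr1} give
\[
2^{l-1}\int_0^T\!\!\int_X\chi^n(A_l^n)^2\dd x\dd t\le\|mf^{in}\|\,.
\]
By the Cauchy--Schwarz inequality and $\chi^n\le1$, the integral in~\eqref{goal} is at most
\[
\sum_{l=0}^\infty2^{(l+1)\kappa}\big(2^{1-l}\,T\,|X|\,\|mf^{in}\|\big)^{1/2}\,,
\]
and this series converges because $\kappa<1/2$.
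\end{proof}

\section{Existence: granular gases}\label{sec4}

We keep the conventions of Section~\ref{sec2} on norms and equi-integrability, and set $W(y):=m+|p|^2/(2m)$, $\xi:=|u\cdot\sigma|/|u|$, and $\mathcal{T}(y,z,\sigma):=(y',z',\sigma)$. For fixed masses and $\sigma$, the map $\mathcal{T}$ is linear. It preserves $p+p_*$ and the component of $u$ orthogonal to $\sigma$, and multiplies $u\cdot\sigma$ by $-\eta$. Consequently,
\begin{equation}
\|g\circ\mathcal{T}\|=\eta^{-1}\|g\|\,,\qquad B\circ\mathcal{T}=\eta B\,,\qquad\mathcal{E}\circ\mathcal{T}=\big(1-(1-\eta^2)\xi^2\big)\mathcal{E}\,.\label{T}
\end{equation}
Since $W(y)+W(z)=W(y+z)+\mathcal{E}$, we also have
\begin{equation}
-DW=\big(\alpha+(1-\alpha)(1-\eta^2)\xi^2\big)\mathcal{E}\ge(1-\eta^2)\xi^2\mathcal{E}\,.\label{DW}
\end{equation}

With $\chi^n$ as in~\eqref{chi}, we approximate~\eqref{gran} by
\begin{equation}
\partial_tf^n+v\cdot\nabla_xf^n=\mathcal{R}\Gamma^n\,,\qquad f^n(0)=f^{in}\one_{\{|x|\le n,\ W\le n\}}\,,\label{appg}
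\end{equation}
where now
\[
\Gamma^n:=\chi^nB_nf^n(y)f^n(z)\,,\qquad B_n:=B\one_{\{W(y)+W(z)\le n\}}\,.
\]
A rebound does not increase $W(y)+W(z)$, so that $B_n\le\eta^{-1}B_n\circ\mathcal{T}$. Let $H(g):=\int g(\log g-1)\dd x\dd y$.

\begin{proposition}\label{prop4}
The problem~\eqref{appg} has a non-negative solution $f^n\in C([0,\infty),L^1(X\times Y))$, which is supported in $\{W\le n,\ |x|\le n+\sqrt{2n}\,t\}$. It satisfies
\begin{equation}
H(f^n(t))=H(f^n(0))+\frac12\int_0^t\!\!\int\Gamma^nD(\log f^n)\dd x\dd y\dd z\dd\sigma\dd s\,,\label{H}
\end{equation}
each term of $D(\log f^n)$ being integrable against $\Gamma^n$.
\end{proposition}

\begin{proof}
As $B_n$ is bounded, $f^n$ is the limit of non-negative Picard iterates $f^{n,k}$, $k\ge0$, defined as in Proposition~\ref{prop1} and starting from $f^{n,0}=0$. They have the stated support, since $|v|\le\sqrt{2n}$ when $W\le n$.

Let $\Psi(s):=s\log(e+s)$, which is convex and satisfies $\Psi(\lambda s)\le\lambda^2\Psi(s)$ for $\lambda\ge1$. For $g\ge0$, let $\Gamma$ and $\chi$ be obtained from $g$ as $\Gamma^n$ and $\chi^n$ are from $f^n$. The gain part $\mathcal{R}^+\Gamma$ of $\mathcal{R}\Gamma$ is bounded by a sum of three marginals of the functions $\Gamma(y-z,z,\sigma)$ and $\eta^{-1}\Gamma\circ\mathcal{T}^{-1}$. In the variables $(y,z,\sigma)$, these functions are supported in a compact set depending only on $n$. By Jensen's inequality, for each $x$,
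\begin{equation}
\int\Psi(\mathcal{R}^+\Gamma)\dd y\le C_n\int\Psi(\Gamma)\dd y\dd z\dd\sigma\le C_n\chi\int g\dd z\int\Psi(g)\dd y\le C_n\int\Psi(g)\dd y\,.\label{orl}
\end{equation}
Free transport preserves the measure, so another application of Jensen's inequality gives
\[
\|\Psi(f^{n,k+1}(t))\|\le C_n+C_n\int_0^t\|\Psi(f^{n,k}(s))\|\dd s\,,\qquad t\in[0,T]\,.
\]
By induction and Fatou's lemma, $\|\Psi(f^n(t))\|\le C_ne^{C_nt}$.

It follows from this bound, \eqref{orl}, and the inequality $s\log(e+s')\le\Psi(s)+\Psi(s')$ that the products of $\log(f^n+\eps)$ with the gain and loss terms of~\eqref{appg} are integrable. The chain rule along characteristics then gives~\eqref{H} with $\log(\cdot+\eps)$ in place of $\log$, and with its primitive vanishing at zero in the definition of $H$. We let $\eps\to0$. Since $f^n|\log f^n|$ is integrable and the loss frequency is bounded, all terms except the gain term have finite limits by dominated convergence. The gain term converges by monotone convergence, and its limit is therefore finite too.
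\end{proof}

\subsection{Compactness}

Sticky collisions are counted by the decay of the number of grains, and energetic collisions by the decay of the energy. By~\eqref{stick}, this accounts for all of them.

\begin{lemma}\label{count}
There is $C_0$, independent of $n$ and $T$, such that, for $t\in[0,T]$,
\begin{subequations}
\begin{align}
&\big\|(W+m|x-tv|^2)f^n(t)\big\|\le C_0\,,\label{g1}\\
&\|(1+\mathcal{E})\Gamma^n\|+\|\alpha(1+\log\mu)\Gamma^n\|\le C_0\,.\label{g2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The function $m|x-tv|^2=m|x|^2-2t\,x\cdot p+2t^2(W-m)$ is constant along characteristics, and $Dm=0$, $Dp=0$, $DW\le0$. This gives~\eqref{g1}. The rate $\Gamma^n$ depends on $\sigma$ only through the factor $\xi$, and $\int\xi^3\dd\sigma=\frac12\int\xi\dd\sigma$. Testing~\eqref{appg} with $W$ and using~\eqref{DW}, we thus get
\[
\frac{1-\eta^2}{4}\,\|\mathcal{E}\Gamma^n\|\le\|Wf^{in}\|\,.
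\]
Next, $D(1+\log m)=-\alpha(1+\log\mu)$ and $0\le1+\log m\le m$, whence
\[
\|\alpha(1+\log\mu)\Gamma^n\|\le2\|mf^{in}\|\,.
\]
Since $1+\log\mu\ge1-\log2>0$, and $\alpha+\mathcal{E}\ge\eps_0$ by~\eqref{stick}, these two bounds imply~\eqref{g2}.
\end{proof}

We compare $\Gamma^n$ with two auxiliary rates,
\[
\Gamma_s^n:=\chi^nB_n\,\mu^{-4}e^{-\mathcal{E}}f^n(y+z)\,,\qquad\Gamma_r^n:=\chi^nB_nf^n(y')f^n(z')\le\eta^{-1}\Gamma^n\circ\mathcal{T}\,.
\]
The first one is the rate of a fictitious fragmentation, which does not occur in the equation.

\begin{lemma}\label{ent}
The sequences $(f^n)_n$ and $(\Gamma_s^n)_n$ are equi-integrable, and
\begin{equation}
\Big\|\alpha\Gamma^n\log_+\frac{\Gamma^n}{\Gamma_s^n}\Big\|+\Big\|(1-\alpha)\Gamma^n\log_+\frac{\Gamma^n}{\Gamma_r^n}\Big\|\le C\,.\label{diss}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\bar y=(\bar m,\bar p)$ and let $z=\bar y-y$. For fixed $m$, the vector $\mu u=p-m\bar p/\bar m$ is a translate of $p$, so that $\int|u|e^{-\mathcal{E}}\dd p=C\mu$. As $2\mu\ge\min\{m,\bar m-m\}\ge1$,
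\begin{equation}
\int\big(B\mu^{-4}e^{-\mathcal{E}}\big)(y,\bar y-y,\sigma)\dd y\dd\sigma\le C\bar m^{2/3}\int\mu^{-3}\dd m\le C\bar m^{2/3}\,.\label{fict}
\end{equation}
Hence $\|\Gamma_s^n\|\le C\|m^{2/3}f^n\|\le C$. Also, $\|\Gamma_r^n\|\le\eta^{-2}C_0$ by~\eqref{T} and~\eqref{g2}.

Where $\Gamma^n>0$, we have
\[
D(\log f^n)=\alpha\Big(\log\frac{\Gamma_s^n}{\Gamma^n}+\mathcal{E}+4\log\mu\Big)+(1-\alpha)\log\frac{\Gamma_r^n}{\Gamma^n}\,.
\]
Let $\mathcal{D}^n(t)$ be the left-hand side of~\eqref{diss}, computed on the time interval $(0,t)$. Using the inequality $s\log(s'/s)\le s'-s\log_+(s/s')$, together with~\eqref{H} and~\eqref{g2}, we obtain
\[
2H(f^n(t))+\mathcal{D}^n(t)\le2H(f^n(0))+\|\Gamma_s^n\|+\|\Gamma_r^n\|+4C_0\le C\,.
\]
With $\Theta:=W+m|x-tv|^2$, we have $f^n\log(1/f^n)\le\Theta f^n+e^{-\Theta}$, and $\int e^{-\Theta}\dd x\dd y$ is finite and independent of $t$. By~\eqref{g1}, the negative part of the entropy is therefore bounded. This gives~\eqref{diss}, as well as
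\[
\big\|(\Theta+|\log f^n|)f^n(t)\big\|\le C\,,\qquad t\in[0,T]\,.
\]
By the Dunford--Pettis theorem, $(f^n)_n$ and $(m^{2/3}f^n)_n$ are equi-integrable. Finally, by~\eqref{fict}, $\Gamma_s^n$ is bounded by the image of $m^{2/3}f^n$ under a fixed positive bounded linear operator, and~(E1) applies.
\end{proof}

A nearly frontal rebound lowers the impact energy by a fixed factor. This lets us propagate equi-integrability from sticky collisions to all collisions.

\begin{proposition}\label{maing}
The sequence $(\Gamma^n)_n$ is equi-integrable on $\Sigma\times Y\times\mathbb{S}^2$.
\end{proposition}

\begin{proof}
For $\lambda>1$, we have $s\le\lambda s'+s\log_+(s/s')/\log\lambda$. Hence, by~\eqref{diss},
\begin{equation}
\alpha\Gamma^n\le\lambda\Gamma_s^n+w_\lambda^n\,,\qquad(1-\alpha)\Gamma^n\le\lambda\Gamma_r^n+w_\lambda^n\,,\qquad\|w_\lambda^n\|\le\frac{C}{\log\lambda}\,.\label{comp}
\end{equation}
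By Lemma~\ref{ent} and~(E2), $(\alpha\Gamma^n)_n$ is equi-integrable.

Let $\theta:=1-(1-\eta^2)/4\in(0,1)$ and $A_k:=\{\mathcal{E}\le\eps_0\theta^{-k}\}$. We claim that $(\one_{A_k}\Gamma^n)_n$ is equi-integrable for each $k\ge0$. For $k=0$, this follows from the bound $\one_{A_0}\Gamma^n\le\alpha\Gamma^n/\eps_0$. Assume the claim for $k-1$ and set $A_k':=A_k\cap\{\xi\ge1/2\}$. By~\eqref{T}, $\mathcal{T}$ maps $A_k'$ into $A_{k-1}$, and~\eqref{comp} gives
\[
\one_{A_k'}\Gamma^n\le\alpha\Gamma^n+\lambda\eta^{-1}\big(\one_{A_{k-1}}\Gamma^n\big)\circ\mathcal{T}+w_\lambda^n\,.
\]
Thus $(\one_{A_k'}\Gamma^n)_n$ is equi-integrable, by~(E1) and~(E2). Since $\Gamma^n/\xi$ does not depend on $\sigma$ and $\int_{\{\xi\ge1/2\}}\xi\dd\sigma=3\pi/2>1$,
\[
\one_{A_k}\Gamma^n\le\int_{\mathbb{S}^2}\one_{A_k'}\Gamma^n\dd\sigma\,,
\]
and the claim for $k$ follows from~(E1).

The remaining tail is controlled by the dissipation of energy: by~\eqref{g2}, $\|(1-\one_{A_k})\Gamma^n\|\le C_0\theta^k/\eps_0$. We conclude with~(E2).
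\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Lemma~\ref{ent} and Proposition~\ref{maing}, we may assume that, for all $T>0$, $f^n\rightharpoonup f$ and $\Gamma^n\rightharpoonup\Gamma$ in $L^1$. Then $\mathcal{R}\Gamma^n\rightharpoonup\mathcal{R}\Gamma$ in $L^1(\Sigma)$. The averaging lemma applies as in Section~\ref{sec2}, the integral in $m$ being now taken over $\mathcal{I}$, and so does Lemma~\ref{prod}. On each compact set, $B$ is bounded and $B_n=B$ for large $n$. Hence $\Gamma=Bf(y)f(z)$ almost everywhere.

Since $f^n(0)\to f^{in}$ in $L^1(X\times Y)$, Duhamel's formula shows that, for every $t\ge0$,
\[
f^n(t)\rightharpoonup S(t)f^{in}+\int_0^tS(t-s)\mathcal{R}\Gamma(s)\dd s\,.
\]
The right-hand side is continuous in time with values in $L^1(X\times Y)$ and coincides with $f$ almost everywhere. Definition~\ref{def}~(i) follows from the bound $\|mf^n(t)\|\le\|mf^{in}\|$. Finally, \eqref{finite}, and with it Definition~\ref{def}~(ii), follows from~\eqref{g2}, as $C_0$ does not depend on $T$.
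\end{proof}

\end{document}
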